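\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vac}{|m\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\tau_{\rm BGW}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
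\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{emp}[dfn]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{Drinfeld--Sokolov hierarchies, generalized BGW tau-functions,\\ and $W$-constraints for affine Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Drinfeld--Sokolov hierarchy of an affine Kac--Moody algebra with a marked vertex has a family of generalized BGW tau-functions. We determine when they satisfy $W$-constraints. If the algebra is simply-laced or twisted and the vertex has level one, they are highest weight vectors of the $W$-algebra, with an explicit highest weight, and this property characterizes them. This extends a theorem of Yang and Zhou on type $A^{(1)}_N$. In all other cases the linear Virasoro constraints already fail, but a vector-valued form of the $W$-constraints remains true. We also show that, in the first group of cases, a single Virasoro constraint on an arbitrary tau-function implies a full family of $W$-constraints.
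\end{abstract}

\section{Introduction}

Let $\hat\g$ be the affine Kac--Moody algebra of type $X_N^{(r)}$, with vertices $0,\dots,\ell$ numbered as in~\cite{Kac}, and let $\g$ be the simple Lie algebra of type~$X_N$. Denote by $h$ the Coxeter number of $\hat\g$ and by $J$ its set of positive exponents, and put $H=rh$. We mark a vertex~$m$, and call its dual Kac label $k=a_m^\vee$ the {\it level}. The Drinfeld--Sokolov (DS) hierarchy~\cite{DS} of the pair $(\hat\g,m)$ is the system
\beq\label{DS}
\frac{\p\cL}{\p t_j}=\bigl[(R_j)_{\geq0},\cL\bigr],\qquad \cL=\p_x-\Lambda_1-q,\qquad j\in J,
\eeq
taken modulo gauge transformations, with $x=t_1$ (the notation is recalled in Section~\ref{section2}). It has $\ell$ unknown functions $v_1,\dots,v_\ell$. Their degrees $n_1,\dots,n_\ell$ are the degrees of the Weyl group $\fW$ of the diagram with the vertex $m$ deleted. Type $A_{h-1}^{(1)}$ gives the Gelfand--Dickey (GD) hierarchy.

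For $d=(d_1,\dots,d_\ell)\in\CC^\ell$, the {\it generalized BGW solution} is the power series solution with initial value
\beq\label{initial}
v_\alpha(x,\bt_{>1}={\bf 0})=\frac{d_\alpha}{(1-x)^{n_\alpha}},\qquad \alpha=1,\dots,\ell .
\eeq
It has exactly one tau-function $\tB$ such that
\beq\label{normal}
\tB({\bf 0})=1,\qquad \sum_{j\in J}j\,\tilde t_j\frac{\p\tB}{\p t_j}\in\CC\,\tB,\qquad\text{where }\tilde t_j=t_j-\delta_{j,1}.
\eeq
According to~\cite{YZ}, this definition is due to Dubrovin, Yang and Zagier for the hierarchy of a simple Lie algebra (see \cite{DYZ} for KdV). Solutions of this kind for all affine algebras appear in~\cite{LWZ}. We will see that the initial operator is gauge equivalent to
\beq\label{miura}
\p_x-\Lambda_1-\frac{H\nu+\rho^\vee}{x-1},
\eeq
where $\rho^\vee$ is a Weyl covector and $\nu$ is an element of the Cartan subalgebra, unique up to~$\fW$. We call $\nu$ the {\it exponent} of~$\tB$.

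Yang and Zhou~\cite{YZ} proved that for the GD hierarchy $\tB$ satisfies, and is determined by, a family of linear equations, the {\it $W$-constraints of the second kind}. The aim of this paper is to decide for which pairs $(\hat\g,m)$ their theorem holds.

Call the pair {\it bosonic} if $\g$ is of type $A$, $D$ or $E$ and $k=1$. The vertex $0$ of every simply-laced or twisted affine algebra gives a bosonic pair. For such a pair, let $\cW$ be the $W$-algebra of $\g$ with central charge~$N$. It has generators $w_1,\dots,w_N$, of which the first $\ell$ are fixed by the diagram automorphism of order~$r$. Each $w\in\cW$ gives differential operators $W_n[w]$, $n\in\frac1r\ZZ$, in the times~$t_j$. We write $\widetilde W_n[w]$ for the same operators with $t_j$ replaced by~$\tilde t_j$. Let $\chi_\nu(w)$ be the eigenvalue of the zero mode of $w$ on a free-boson highest weight vector of momentum~$\nu$. For $r=1$ this means: write $w$ as a differential polynomial in the currents $a(\lambda)$, substitute $a(\lambda)=(a|\nu)/\lambda$, and put $\lambda=1$. The general formula is in Section~\ref{secW}.

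\begin{thm}\label{thm1}
Let $(\hat\g,m)$ be bosonic.

{\rm (i)} The generalized BGW tau-function with exponent $\nu$ satisfies
\beq\label{Wcon}
\widetilde W_n[w]\,\tB=\delta_{n,0}\,\chi_\nu(w)\,\tB,\qquad w\in\cW,\quad n\geq0.
\eeq

{\rm (ii)} Put $\rho_\alpha=\chi_\nu(w_\alpha)$. Then $d\mapsto(\rho_1,\dots,\rho_\ell)$ is a polynomial automorphism of~$\CC^\ell$.

{\rm (iii)} Let $\rho_1,\dots,\rho_\ell\in\CC$ be arbitrary, and $\rho_a=0$ for $a>\ell$. The system
\beq\label{Wgen}
\widetilde W_n[w_a]\,\tau=\delta_{n,0}\,\rho_a\,\tau,\qquad a=1,\dots,N,\quad n\geq0,
\eeq
has a one-dimensional space of solutions in $\CC[[\bt]]$, spanned by a generalized BGW tau-function.
\end{thm}

Taking $\rho=0$ in (iii), we find that the partition functions of the higher Airy structures of types $D$ and $E$ with $s=1$, constructed in~\cite{BBCCN}, are DS tau-functions after a rescaling of variables.

The hypothesis of Theorem~\ref{thm1} cannot be weakened. For $n\geq1$ and $c\in\CC$ put
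\beq\label{Vir}
\mathcal V_n^{(c)}=\sum_{j\in J}j\,\tilde t_j\frac{\p}{\p t_{j+nH}}+\frac c2\sum_{i+j=nH}\frac{\p^2}{\p t_i\p t_j}.
\eeq
In the bosonic case $\mathcal V_n^{(1)}=H\widetilde W_n[\omega]$, where $\omega\in\cW$ is the conformal vector.

\begin{thm}\label{thm2}
Suppose that $(\hat\g,m)$ is not bosonic, and let $c,c'\in\CC$ with $c'\neq0$. Then there is an $n\geq1$ such that $\mathcal V_n^{(c)}\bigl(\tB^{\,c'}\bigr)\neq0$ for generic~$d$.
\end{thm}

Two positive statements survive in this case. For every pair, $\tB$ is a component of a vector that satisfies $W$-constraints (Theorem~\ref{thmvec}); we do not claim that these determine the vector. For types $B^{(1)}$, $C^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ and $m=0$, it is a restriction of a solution of~\eqref{Wgen} (Proposition~\ref{prpfold}).

Our method is not tied to the initial value~\eqref{initial}. Given constants $b_j$, $j\in J$, almost all zero, let $W^b_n[w]$ be the result of the shift $t_j\mapsto t_j-b_j$ in $W_n[w]$.

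\begin{thm}\label{thm3}
Let $(\hat\g,m)$ be bosonic, and let $\tau$ be any tau-function of~\eqref{DS} such that $W^b_p[\omega]\,\tau\in\CC\tau$ for some integer~$p$. Let $w\in\cW$ have conformal weight $\Delta\geq1$.

{\rm (i)} If $p\geq0$, then $W^b_n[w]\,\tau\in\CC\tau$ for $n\geq p(\Delta-1)$, and $W^b_n[w]\,\tau=0$ for $n>p\Delta$. If $p=0$, there is a $\nu$, independent of $w$, such that $W^b_0[w]\,\tau=\chi_\nu(w)\tau$.

{\rm (ii)} If $p=-1$ and $r=1$, then $W^b_n[w]\,\tau=0$ for $n>-\Delta$.
\end{thm}

The case $p=0$ covers the solutions of Painlev\'e type studied in~\cite{LWZ}. Part (ii) is known in type~$A$~\cite{AM}, and for the topological solution it gives back the constraints of Bakalov and Milanov~\cite{BM}.

Let us describe the closest earlier work. In type $A^{(1)}$, Theorem~\ref{thm1} without the formula for the eigenvalues is the result of~\cite{YZ}; see~\cite{A} for KdV. Explicit eigenvalues in this type go back to Bakalov, Horozov and Yakimov~\cite{BHY}, who realized highest weight vectors of $W_{1+\infty}$ as GD tau-functions. Special values of the parameters were later given a geometric meaning in~\cite{BCGS}. For the other types we know only of the Virasoro constraints, obtained by Liu, Wu and Zhang~\cite{LWZ} for all pairs, in general in a nonlinear form. Wu~\cite{Wu} linearized the Virasoro symmetries in the simply-laced and twisted cases. He conjectured, and partly verified, that this is impossible in types $B$, $C$, $F$, $G$; Theorem~\ref{thm2} is a statement of this kind. Our uniqueness argument follows Liu, Yang and Zhang~\cite{LYZ}.

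The proof in~\cite{YZ} uses pseudo-differential operators and the Lie algebra $W_{1+\infty}$, which are not available in general. Instead we attach $W$-operators to every connection $\p_\lambda+A$ and show that they are gauge covariant. For diagonal $A$ the construction is Li's $\Delta$-operator~\cite{Li2}. The idea of deriving constraints from a differential operator in the spectral parameter is due to Kac and Schwarz~\cite{KS}. Related links between flat connections and $W$-algebras are studied in~\cite{BER,GIL}.

\paragraph{Organization of the paper.}
Section~\ref{section2} collects the facts we need on DS hierarchies and $W$-algebras. In Section~\ref{section3} we write $\tB$ as a matrix coefficient. Theorems~\ref{thm1} and~\ref{thm3} are proved in Section~\ref{section4}, and Theorem~\ref{thm2} in Section~\ref{section5}. Section~\ref{section6} contains examples.

\section{Preliminaries}\label{section2}

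\subsection{The principal realization}

We follow~\cite[Chapters 8, 14]{Kac}. The invariant form on $\g$ is normalized so that long roots have square length~$2$. Let $\mu$ be a diagram automorphism of order $r$, preserving the Cartan subalgebra~$\fh$. Let $\g=\bigoplus_{j\in\ZZ/H}\g_j$ be the gradation of type $(1,\dots,1;r)$, and let $\sigma$ act on $\g_j$ by $e^{2\pi\sqrt{-1}\,j/H}$. Then $\sigma$ is the product of $\mu$ and an inner automorphism acting trivially on $\fh$. We have $\g_0=\fh^\mu$, and the centralizer of $\g_0$ is~$\fh$. The space $\g_1$ has a basis $E_0,\dots,E_\ell$ of $\g_0$-weight vectors, with weights $\bar\alpha_i\in\g_0$. The element $E=\sum_iE_i$ is regular semisimple. Its centralizer $\fa$ is a $\sigma$-stable Cartan subalgebra, and $\fa\cap\g_0=0$.

Put $\lambda=z^H$ and $\KK=\CC((z^{-1}))$. Let $\fL\subset\g\otimes\KK$ consist of the series $\sum_jz^ja_j$ with $a_j\in\g_j$. Subscripts such as $\geq0$ refer to the degree in $z$, and $\cN=\exp\fL_{<0}$. Up to completion, $\hat\g$ (without its derivation) is the central extension
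\[
[z^ia,z^ja']=z^{i+j}[a,a']+\frac iH\,\delta_{i+j,0}\,(a|a')K ,
\]
with Chevalley generators $e_i=zE_i$ and~$f_i$.

Rescaling the $E_i$ if necessary, choose a basis $\phi_1=E,\phi_2,\dots,\phi_N$ of $\fa$ with $\phi_a\in\g_{j_a}$, $0<j_a<H$, and $(\phi_a|\phi_{a'})=H\delta_{a+a',N+1}$. For $j\equiv j_a\pmod H$ put $\Lambda_j=z^j\phi_a$. The positive indices $j$ form the set $J$, and $[\Lambda_i,\Lambda_j]=i\delta_{i+j,0}K$. In type $D_{2l}^{(1)}$ some exponents occur twice; then $-j$ and $nH-j$ always denote the index dual to~$j$.

Let $M=\bigoplus_{i\leq0}M_i$ be the irreducible module whose highest weight is the $m$-th fundamental weight, with its principal gradation. It has level~$k$. Let $\mathsf D$ act on $M_i$ by~$i$, and put $\overline M=\prod_iM_i$. Denote by $\vac$ the highest weight vector and by $\langle m|$ the dual functional, and write $\langle O\rangle=\langle m|O\vac$. Define $\rho^\vee\in\g_0$ by $(\bar\alpha_i|\rho^\vee)=1$ for $i\neq m$. The bracket $[e_i,f_i]$ is proportional to $\bar\alpha_i+K/H$ and kills $\vac$ for $i\neq m$. Hence
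\beq\label{weight}
a\vac=-\frac kH(a|\rho^\vee)\vac,\qquad a\in\g_0 .
\eeq

Put $\xi=\sum_{j\in J}t_j\Lambda_j$. The map
\beq\label{bos}
\overline M\to\CC[[\bt]],\qquad \psi\mapsto\langle m|e^{\xi}\psi,
\eeq
turns $\Lambda_j$, $\Lambda_{-j}$ and $\mathsf D$ into $\p_j:=\p/\p t_j$, $kjt_j$ and $-\sum jt_j\p_j$, respectively. For a bosonic pair it is an isomorphism~\cite{KKLW}, and we use it to identify the two spaces.

\subsection{Tau-functions}

Let $\fl\subset\fL$ be the semisimple algebra generated by the $e_i,f_i$ with $i\neq m$. It has Cartan subalgebra $\g_0$ and Weyl group~$\fW$. Put $\fn=\fl\cap\fL_{<0}$. The parabolic subalgebra $\fp=\fn\oplus\fL_{\geq0}$ is the stabilizer of the line $\CC\vac$.

In~\eqref{DS} the function $q$ takes values in $\g_0\oplus\fn$, and gauge transformations are conjugations by functions with values in $\exp\fn$. Fix homogeneous elements $Q_\alpha$, of degrees $1-n_\alpha$, spanning a complement of $[\Lambda_1,\fn]$ in $\g_0\oplus\fn$. Each gauge class contains a unique operator with $q=\sum_\alpha v_\alpha Q_\alpha$. By solving an ODE in $\exp\fn$, one can also arrange that $q\in\g_0[[x]]$.

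There is an $\cN$-valued series $\Theta$ with $\cL=\Theta^{-1}(\p_x-\Lambda_1)\Theta$, and the coefficients of $R_j=\Theta^{-1}\Lambda_j\Theta\in\fL$ are differential polynomials in~$q$~\cite{DS}. A {\it tau-function} of a solution is an invertible power series $\tau$ such that
\beq\label{Omega}
\p_i\p_j\log\tau=\Omega_{ij}:=\bigl\langle[(R_i)_{\geq0},R_j]\bigr\rangle ,
\eeq
where the bracket is taken in the central extension. The right-hand side is gauge invariant. Up to the normalization of the times, and up to a constant power when $k>1$, this is the tau-function of~\cite{BDY,Wu,LWZ}. The next lemma is known~\cite{HM,Wu,LWZ}; we include a proof to fix conventions.

\begin{lem}\label{lemtau}
The tau-functions with $\tau({\bf 0})=1$ are exactly the series $\tau_g=\langle e^{\xi}g\rangle$, $g\in\cN$. If $\Theta(x)$ dresses an operator $\cL$ with $q\in\g_0[[x]]$, then $\tau_{\Theta(0)}$ belongs to the solution with initial value~$\cL$.
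\end{lem}
\begin{prf}
Given $g$, consider the equations $\p_j\Theta=\Theta\,(R_j)_{<0}$ with $R_j=\Theta^{-1}\Lambda_j\Theta$ and $\Theta({\bf 0})=g$. They imply $\p_iR_j=[(R_i)_{\geq0},R_j]$, so they are compatible, and $\Theta^{-1}(\p_x-\Lambda_1)\Theta=\p_x-(R_1)_{\geq0}$ solves~\eqref{DS}. Now regard $R_j$ as the operator $\Theta^{-1}\Lambda_j\Theta$ on~$\overline M$. Then
\[
\p_j\bigl(e^{-\xi}\Theta\vac\bigr)=-\langle R_j\rangle\,e^{-\xi}\Theta\vac .
\]
Thus $e^{-\xi}\Theta\vac$ is a scalar multiple of $g\vac$, and applying $\langle m|e^\xi$ shows that the scalar is $1/\tau_g$. Hence $\p_j\log\tau_g=\langle R_j\rangle$, which gives~\eqref{Omega}.

If $\Theta(x)$ dresses $\cL$ and $q\in\g_0[[x]]$, then $\Theta(x)$ solves the equation with $j=1$. This proves the last assertion, and shows that every solution arises. Finally, multiplying $g$ on the left by $\exp\sum s_j\Lambda_{-j}$ multiplies $\tau_g$ by $\exp\sum kjs_jt_j$, so all tau-functions of a given solution arise.
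\end{prf}

\subsection{The $W$-algebra}\label{secW}

Let $V=\bigoplus_{\Delta\geq0}V_\Delta$ be the simple affine vertex algebra of $\g$ at level $k$, with vacuum $\one$, conformal vector $\omega$ and weight operator~$D$. We identify $V_1$ with~$\g$. The module $M$ is a $\sigma$-twisted $V$-module~\cite{Li1}. For $a\in\g_j$ one has
\[
a(\lambda):=Y(a,\lambda)=\sum_{i\equiv j\ ({\rm mod}\ H)}a[i]\,\lambda^{-1-i/H},
\]
where $a[i]$ is the action of $z^ia$. For $u\in V_\Delta$ write $Y(u,\lambda)=\sum_nu_n\lambda^{-n-\Delta}$. The operator $u_n$ has degree~$nH$. If $\sigma u=e^{2\pi\sqrt{-1}\,\theta}u$, only $n\in\theta+\ZZ$ occur. The commutator formula for twisted modules reads
\beq\label{comm}
[X,Y(u,\lambda)]=Y(X^\sharp u,\lambda),\qquad X^\sharp:=\sum_{n\geq0}\frac1{n!}\bigl(\p_\lambda^nX\bigr)_{(n)},\qquad X\in\fL .
\eeq
Here $a_{(n)}$ and $Y$ are extended $\KK$-linearly. Define
\[
\cW=\{w\in V\mid a_{(0)}w=0\text{ for all }a\in\g\},\qquad W_n[w]=w_n .
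\]

Let $\fc$ be a $\sigma$-stable Cartan subalgebra. On the Heisenberg vertex algebra of $\fc$ the fields are given by Wick's formula~\cite{BM,LYZ}. Namely, with $\p^{(n)}=\p^n/n!$, the field of $a^1_{(-n_1-1)}\cdots a^s_{(-n_s-1)}\one$ is
\beq\label{wick}
\sum\ \prod_{(i,j)}\p_{\lambda_1}^{(n_i)}\p_{\lambda_2}^{(n_j)}G(a^i,a^j)\Big|_{\lambda_1=\lambda_2=\lambda}\ :\!\prod_{l}\p_\lambda^{(n_l)}a^l(\lambda)\!:\,.
\eeq
The sum is over all sets of disjoint pairs $(i,j)$, the index $l$ runs over the unpaired factors, and
\[
G(a,a')=k\,(a|a')\,\p_{\lambda_2}\frac{(\lambda_2/\lambda_1)^\theta-1}{\lambda_1-\lambda_2}\qquad\text{if }\sigma a=e^{2\pi\sqrt{-1}\,\theta}a,\quad 0\leq\theta<1 .
\]

For the rest of this subsection let the pair be bosonic. Then $V$ is the lattice vertex algebra of the root lattice, and $\cW$ lies in the Heisenberg vertex algebra of {\it every} Cartan subalgebra. With $\fc=\fa$, formula~\eqref{wick} exhibits $W_n[w]$ as a differential operator. With $\fc=\fh$ it gives the eigenvalues of Theorem~\ref{thm1}: for $\nu\in\g_0$ we define
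\beq\label{chi}
\chi_\nu(w):=\text{the value of \eqref{wick} for $w$ at }\ a(\lambda)=(a|\nu)/\lambda,\ \ \lambda=1 .
\eeq

We use the following theorem of Feigin and Frenkel~\cite{FF}, as stated in~\cite[Theorem~2.2]{LYZ}. Let $I_1,\dots,I_N$ be basic invariants of $\g$, of degrees~$\Delta_a$. Then $\cW$ has generators $w_a\in V_{\Delta_a}$ such that $w_a$ is $I_a|_\fc$, evaluated on the modes $a_{(-1)}$, plus monomials with fewer than $\Delta_a$ factors.

On $\cW$ the automorphisms $\sigma$ and $\mu$ agree. We choose the $I_a$ and $w_a$ to be eigenvectors, $\sigma w_a=e^{2\pi\sqrt{-1}\,\theta_a}w_a$ with $0\leq\theta_a<1$, and we list those with $\theta_a=0$ first. These are $w_1,\dots,w_\ell$, and the restrictions of $I_1,\dots,I_\ell$ to $\g_0$ are basic invariants of~$\fW$~\cite{Sp}. The other $I_a$ are the invariants of odd degree in types $A_N^{(2)}$ and $E_6^{(2)}$, the Pfaffian in type $D_N^{(2)}$, and the two quartics in type $D_4^{(3)}$. In each case their degrees are at most~$h$. Since $\Delta_a\leq H$ for all $a$, we get
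\beq\label{ineq}
0<\theta_aH+\Delta_a-1<H,\qquad a=1,\dots,N .
\eeq

\section{The generalized BGW tau-function for the DS hierarchy}\label{section3}

In this section the pair $(\hat\g,m)$ is arbitrary.

\begin{lem}\label{lemd}
For $\nu\in\g_0$, the operator~\eqref{miura} has coordinates $v_\alpha=d_\alpha(\nu)/(1-x)^{n_\alpha}$, where $d_1(\nu),\dots,d_\ell(\nu)$ freely generate $\CC[\g_0]^{\fW}$. In particular, every $d\in\CC^\ell$ comes from exactly one $\fW$-orbit.
\end{lem}
\begin{prf}
For $q$ with values in $\g_0$, the coordinate $v_\alpha$ is a differential polynomial in $q$, homogeneous of degree $n_\alpha$ when $\deg\p_x^iq=i+1$. The parts without derivatives are basic invariants of~$\fW$~\cite{DS,Ko}. So $v_\alpha$ has the stated form, and the top-degree parts of the polynomials $d_\alpha(\nu)$ are basic invariants. It remains to see that the $d_\alpha$ are invariant. A computation in $\mathfrak{sl}_2$ shows that, for $i\neq m$, conjugating~\eqref{miura} by $\exp\bigl(H(\bar\alpha_i|\nu)f_i/(x-1)\bigr)$ replaces $\nu$ by its reflection in~$\bar\alpha_i$.
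\end{prf}

\begin{lem}\label{lemU}
For $\kappa\in\g_0$ and $\hbar\in\CC$ there are unique $U=\sum_{j\geq1}U_j$, with $U_j\in z^{-j}(\g_{-j}\cap\fa^\perp)$, and $\eta=\sum_{j\in J}\eta_j\Lambda_{-j}$ such that
\[
e^{\ad U}(\hbar\,z\p_z+\Lambda_1+\kappa)=\hbar\,z\p_z+\Lambda_1+\eta .
\]
Moreover, $U_j$ and $\eta_j$ are homogeneous polynomials in $(\kappa,\hbar)$ of degrees $j$ and $j+1$.
\end{lem}
\begin{prf}
The component of degree $-j\leq0$ expresses $[U_{j+1},\Lambda_1]$ minus the corresponding component of $\eta$ through the terms already found. Since $\ad E$ is invertible on $\fa^\perp$ and $\fa\cap\g_0=0$, it has a unique solution. Homogeneity follows by induction.
\end{prf}

\begin{thm}\label{thmg}
Let $\kappa=-H\nu-\rho^\vee$. There is a $g\in\cN$ such that
\beq\label{eqg}
g^{-1}(z\p_z+\Lambda_1)\,g=z\p_z+\Lambda_1+\kappa .
\eeq
For any such $g$, the series $\tau_g$ is the unique tau-function of the solution with initial value~\eqref{miura} that satisfies~\eqref{normal}. In other words, $\tB=\tau_g$.
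\end{thm}
\begin{prf}
Take $U,\eta$ with $\hbar=1$, and put
\beq\label{gSU}
g=e^Se^U,\qquad S=-\sum_{j\in J}\frac{\eta_j}j\Lambda_{-j}.
\eeq
Since $z\p_zS=\eta$, equation~\eqref{eqg} holds.

Now let $g$ be any solution of~\eqref{eqg}, and let $\Theta(x)$ be obtained from $g$ by the substitution $z\mapsto(1-x)z$. Then $\Theta$ commutes with $z\p_z+(1-x)\p_x$, and
\[
\Theta^{-1}\bigl(z\p_z+(1-x)\Lambda_1\bigr)\Theta=z\p_z+(1-x)\Lambda_1+\kappa .
\]
Subtracting, we get $\Theta^{-1}(\p_x-\Lambda_1)\Theta=\p_x-\Lambda_1-\kappa/(1-x)$, which is~\eqref{miura}. By Lemma~\ref{lemtau}, $\tau_g$ is a tau-function of the required solution.

On $\overline M$, equation~\eqref{eqg} holds up to an additive scalar, with $\mathsf D$ in place of $z\p_z$. So $g\vac$ is an eigenvector of $\mathsf D+\Lambda_1$, and this gives~\eqref{normal}. If $\tau_g\exp\sum c_jt_j$ also satisfies~\eqref{normal}, then $\sum jc_j\tilde t_j$ is constant, so all $c_j$ vanish.
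\end{prf}

\section{$W$-constraints of the second kind}\label{section4}

The pair is arbitrary unless we say otherwise. To a connection $\p_\lambda+A$ with $A\in\fL$ we attach the operator
\[
A^\flat=\sum_{n\geq0}\frac1{n!}\bigl(\p_\lambda^nA\bigr)_{(n+1)}
\]
on $V\otimes\KK$. It strictly lowers the conformal weight. Hence for $w\in\cW\cap V_\Delta$ there is a unique $w_A\in w+V_{<\Delta}\otimes\KK$ such that
\beq\label{wA}
(D-A^\flat)\,w_A=\Delta\,w_A .
\eeq
We define operators $W^A_n[w]$ by
\[
Y(w_A,\lambda)=\sum_nW^A_n[w]\,\lambda^{-n-\Delta}.
\]
Each of them is a sum of homogeneous operators whose degrees are bounded above, with finitely many terms in each degree. Such sums form an algebra, which contains $\cN$ and acts on~$\overline M$. For example, $a_{(1)}\omega=a$ and $a_{(2)}\omega=0$ give $\omega_A=\omega-A+\frac k2(A|A)\one$, so that
\beq\label{LA}
W^A_p[\omega]=\omega_p-\lambda^{p+1}A+\text{const}.
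\eeq

The following lemma is the main tool of the paper.

\begin{lem}\label{lemcov}
If $g\in\cN$ and $\p_\lambda+A'=g\,(\p_\lambda+A)\,g^{-1}$, then $g\,W^A_n[w]\,g^{-1}=W^{A'}_n[w]$ for all $w\in\cW$ and all~$n$.
\end{lem}
\begin{prf}
Write $g=e^X$. On $V_{\leq\Delta}\otimes\KK$ the operator $X^\sharp$ is a matrix with entries in $z^{-1}\CC[[z^{-1}]]$, so $e^{X^\sharp}$ is defined. By~\eqref{comm},
\beq\label{conj}
e^X\,Y(u,\lambda)\,e^{-X}=Y\bigl(e^{X^\sharp}u,\lambda\bigr),\qquad u\in V\otimes\KK .
\eeq
It is therefore enough to prove that $e^{X^\sharp}w_A=w_{A'}$.

For $i,j\geq0$ we have $[a_{(i)},D]=ia_{(i)}$ and $[a_{(i)},a'_{(j+1)}]=[a,a']_{(i+j+1)}$. Together with the Leibniz rule this gives
\[
[X^\sharp,D]=(\p_\lambda X)^\flat,\qquad [X^\sharp,A^\flat]=[X,A]^\flat .
\]
So the linear map $c\,\p_\lambda+A\mapsto cD-A^\flat$ intertwines $\ad X$ with $\ad X^\sharp$. Consequently
\[
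e^{X^\sharp}(D-A^\flat)\,e^{-X^\sharp}=D-A'^\flat .
\]
Thus $e^{X^\sharp}w_A$ solves~\eqref{wA} for~$A'$. Its component of weight $\Delta$ is $e^{X_{(0)}}w$, which equals $w$ because $w\in\cW$. The uniqueness of $w_{A'}$ finishes the proof.
\end{prf}

\begin{lem}\label{lemshift}
Let the pair be bosonic, and let $A$ take values in a $\sigma$-stable Cartan subalgebra~$\fc$. Then $Y(w_A,\lambda)$ is obtained from Wick's formula for $w$ by replacing each $a(\lambda)$, $a\in\fc$, with $a(\lambda)-(a|A)$. In particular,
\beq\label{Ab}
W^{A_b}_n[w]=W^b_n[w]\qquad\text{for}\qquad A_b=\p_\lambda\sum_{j\in J}b_j\Lambda_j .
\eeq
\end{lem}
\begin{prf}
Put $Z=\sum_{n\geq1}\frac1{n!}(\p_\lambda^{n-1}A)_{(n)}$. Then $[D,Z]=-A^\flat$, and $Z$ commutes with~$A^\flat$. Hence $w_A=e^{-Z}w$. On the Heisenberg vertex algebra of $\fc$, the operator $e^{-Z}$ is the substitution $a_{(-n-1)}\mapsto a_{(-n-1)}-\p_\lambda^{(n)}(a|A)$, which proves the first claim. For the second, the field $\phi_a(\lambda)$ contains the terms $jt_j\lambda^{j/H-1}$ with $-j\equiv j_a$, and $(\phi_a|A_b)$ is the sum of the corresponding terms $jb_j\lambda^{j/H-1}$.
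\end{prf}

\begin{lem}\label{lempole}
Let $w\in\cW\cap V_\Delta$ with $\Delta\geq1$, and suppose that $\lambda^{p+1}A\in\fp$ for an integer $p\geq0$.

{\rm (i)} $W^A_n[w]\vac$ lies in $\CC\vac$ for $n\geq p(\Delta-1)$, and vanishes for $n>p\Delta$.

{\rm (ii)} If $p=0$, the eigenvalue of $W^A_0[w]$ on $\vac$ is a polynomial function of the component of $\lambda A$ in~$\fl$.

{\rm (iii)} If the pair is bosonic and $\lambda A\in-\nu-\rho^\vee/H+\fL_{>0}$, this eigenvalue is $\chi_\nu(w)$.
\end{lem}
\begin{prf}
Say that $z^ju$ has {\it order} $j-e$ if $u\in V$ and $\rho^\vee_{(0)}u=eu$. In $\fL$, the subalgebra $\fp$ is spanned by the elements of order $\geq0$, and $\fl$ by those of order~$0$. The operator $\mathsf D-\rho^\vee$ on $M$ takes its largest eigenvalue only on $\CC\vac$. The mode $u_{n'}$ changes this eigenvalue by $n'H-e$.

By~\eqref{wA}, the component of $w_A$ of weight $\Delta-i$ is a linear combination of the vectors
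\[
(\p_\lambda^{i_1-1}A)_{(i_1)}\cdots(\p_\lambda^{i_s-1}A)_{(i_s)}w,\qquad i_1+\dots+i_s=i,\quad i_l\geq1 .
\]
Since $\lambda^{p+i_l}\p_\lambda^{i_l-1}A\in\fp$, such a vector is a sum of terms $\lambda^{-ps-i}z^ju$ with $u\in V_{\Delta-i}$ and $j\geq e$. One such term contributes to $W^A_n[w]$ the mode $u_{n'}$ with $n'=n-ps+j/H$, and
\[
n'H-e=(n-ps)H+(j-e)\geq(n-ps)H .
\]
So this mode kills $\vac$ if $n>ps$, and preserves $\CC\vac$ if $n=ps$. Now $s\leq i\leq\Delta$, and the terms with $i=\Delta$ are scalars. This proves~(i). For $p=n=0$ only terms of order $0$ act nontrivially, which proves~(ii).

In (iii) all $j$ are non-negative, and $u_{j/H}\vac=0$ for $j>0$. We may therefore assume that $\lambda A=-\nu-\rho^\vee/H$, and apply Lemma~\ref{lemshift} with $\fc=\fh$. Only zero modes contribute to the expectation value of a normally ordered product. By~\eqref{weight}, the expectation value of $a(\lambda)-(a|A)$ is $(a|\nu)/\lambda$. The claim follows from~\eqref{chi}.
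\end{prf}

We can now state the form of the constraints that is valid for all pairs. Put $A_1=\p_\lambda\Lambda_1$.

\begin{thm}\label{thmvec}
Let $(\hat\g,m)$ be arbitrary and let $g$ satisfy~\eqref{eqg}, so that $\tB$ is the image of $g\vac$ under~\eqref{bos}. Then for every $w\in\cW$
\[
W^{A_1}_0[w]\,g\vac\in\CC\,g\vac,\qquad W^{A_1}_n[w]\,g\vac=0\quad(n>0).
\]
\end{thm}
\begin{prf}
Dividing~\eqref{eqg} by $H\lambda$ gives $g^{-1}(\p_\lambda+A_1)g=\p_\lambda+A$ with
\beq\label{Akappa}
\lambda A=-\nu-\rho^\vee/H+\Lambda_1/H .
\eeq
By Lemma~\ref{lemcov}, $W^{A_1}_n[w]\,g\vac=g\,W^A_n[w]\vac$. Now apply Lemma~\ref{lempole} with $p=0$.
\end{prf}

\begin{prfn}{Theorem~\ref{thm1}}
By~\eqref{Ab} we have $W^{A_1}_n[w]=\widetilde W_n[w]$. So (i) follows from Theorem~\ref{thmvec}, formula~\eqref{Akappa} and Lemma~\ref{lempole}\,(iii).

The series $\tB$ depends only on the $\fW$-orbit of~$\nu$. By~(i), the polynomials $\rho_\alpha=\chi_\nu(w_\alpha)$ are therefore $\fW$-invariant. Their top-degree parts are the basic invariants $I_\alpha|_{\g_0}$, so they freely generate $\CC[\g_0]^{\fW}$. So do the $d_\alpha$, by Lemma~\ref{lemd}. This proves (ii).

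Existence in (iii) follows from (i) and (ii), since $w_a$ has no zero mode for $a>\ell$. For uniqueness, put $\deg t_j=j$. By Lemma~\ref{lemshift}, the operator $\widetilde W_n[w_a]$ is a sum of terms in which $s$ of the currents in~\eqref{wick} have been replaced by $-(a|E)z/(H\lambda)$. Here $0\leq s\leq\Delta_a$, and such a term lowers the degree by $nH+s$.

Let $n\in\theta_a+\ZZ_{\geq0}$. A scalar operator of nonzero degree is zero, so the term with $s=\Delta_a$ vanishes. For the same reason, only $I_a$ contributes to the term with $s=\Delta_a-1$. This term is
\beq\label{lead}
(-1/H)^{\Delta_a-1}\,z^{j}\,\nabla I_a(E),\qquad j=nH+\Delta_a-1>0 ,
\eeq
acting on $\overline M$. Since $E$ is regular, the gradients $\nabla I_a(E)$ form a basis of~$\fa$. By~\eqref{ineq}, the operators~\eqref{lead}, for all $a$ and $n$, then form a basis of the span of the $\p_j$, $j\in J$.

Let $\tau\neq0$ solve~\eqref{Wgen}, and let $\tau_0$ be its homogeneous part of lowest degree. Taking lowest-degree parts in~\eqref{Wgen}, we see that all the operators~\eqref{lead} kill~$\tau_0$. So $\tau_0$ is a constant. Thus a solution is determined by its value at $\bt={\bf 0}$.
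\end{prfn}

\begin{prfn}{Theorem~\ref{thm3}}
We may write $\tau=\tau_g$ by Lemma~\ref{lemtau}. Define $A$ by $\p_\lambda+A=g^{-1}(\p_\lambda+A_b)g$. By Lemmas~\ref{lemcov} and~\ref{lemshift}, $W^b_n[w]\,g\vac=g\,W^A_n[w]\vac$. By~\eqref{LA}, the hypothesis becomes
\beq\label{hyp}
(\omega_p-\lambda^{p+1}A)\vac\in\CC\vac .
\eeq

Let $p\geq0$. Then $\omega_p\vac\in\CC\vac$, so $\lambda^{p+1}A\in\fp$, and Lemma~\ref{lempole}\,(i) applies. If $p=0$, write the component of $\lambda A$ in $\fl$ as $-B-\rho^\vee/H$. The eigenvalue of $W_0^A[w]$ is a polynomial function of $B\in\fl$. The group $\exp\fn$ fixes $\vac$ and commutes with $\lambda\p_\lambda-\rho^\vee/H$. By Lemma~\ref{lemcov}, this polynomial is therefore invariant under the adjoint action of $\exp\fn$. By Lemma~\ref{lempole}\,(iii), it equals $\chi_\nu(w)$ for $B\in\nu+\fl\cap\fL_{>0}$. The $\exp\fn$-orbits of such elements are dense in $\fl$, and $\chi_\nu(w)$ is $\fW$-invariant. So the polynomial is the invariant extension of $\chi_\nu(w)$ to~$\fl$. We can thus take for $\nu$ any conjugate in $\g_0$ of the semisimple part of~$B$.

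Let $p=-1$ and $r=1$. By a symmetry of the diagram we may assume $m=0$. Since $[\omega_{-1},X]=-\p_\lambda X$ for $X\in\fL$, the operator $\omega_{-1}+\lambda^{-1}\rho^\vee/H$ commutes with $e_1,\dots,e_\ell$. It maps $|0\rangle$ into the weight space $\lambda^{-1}\fh\,|0\rangle$. This space is the zero weight space of an adjoint representation of $\fl$, so it has no nonzero vector killed by $e_1,\dots,e_\ell$. Hence the operator kills~$|0\rangle$, and~\eqref{hyp} gives
\[
\lambda A\in-\rho^\vee/H+\lambda\fp\subset-\rho^\vee/H+\fL_{>0}.
\]
As $\chi_0(w)=0$, Lemma~\ref{lempole} yields $W^b_n[w]\tau=0$ for $n\geq0$. The relation
\[
\bigl[W^b_{-1}[\omega],W^b_n[w]\bigr]=-(n+\Delta-1)\,W^b_{n-1}[w]
\]
extends this to all $n>-\Delta$.
\end{prfn}

\section{The non-bosonic case}\label{section5}

We will see that the leading part of the Virasoro constraints, for large $\kappa$, is a rational function of~$z$. Its poles lie where $y=\kappa+zE$ fails to be semisimple. We first find such points of the simplest kind. Let $\Disc$ be the invariant polynomial on $\g$ whose restriction to $\fh$ is the product of all roots. It has one factor for each root length.

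\begin{lem}\label{lembranch}
Fix a root length of~$\g$. There are $\kappa\in\g_0$ and $z_0\neq0$ such that $\kappa+z_0E$ is regular, and $\Disc(\kappa+zE)$ has a simple zero at $z_0$ coming from the factor of the given length.
\end{lem}
\begin{prf}
There is a vertex $o$, with Kac label~$1$, such that the $E_i$ with $i\neq o$ are the simple root vectors of~$\g^\mu$. Their sum $I$ is a principal nilpotent element of $\g$, and $E_o$ is a lowest weight vector for $\g^\mu$ lying in the opposite nilpotent subalgebra~\cite[\S8.3]{Kac}. For $z\neq0$, a torus element conjugates $\kappa+zE$ to $\kappa+I+\zeta E_o$ with $\zeta=z^h$. This element is regular~\cite{Ko}.

Put $P(\kappa,\zeta)=\Disc(\kappa+I+\zeta E_o)$. Its leading coefficient in $\zeta$ is $\Disc(E)\neq0$. It is invariant in $\kappa$ under the Weyl group $\fW_o$ of $\g^\mu$. Indeed, the elements $\kappa+I$ for $\kappa$ in one orbit are conjugate under the negative unipotent group of $\g^\mu$, which fixes~$E_o$. So $P$ is a polynomial on the affine space $\g_0/\fW_o\times\CC$.

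Suppose the type is not $A_{2l}^{(2)}$. Then $\g$ has a $\mu$-fixed simple root $\beta$ of the given length. At a generic point of $\g_0\cap\ker\beta$ only the roots $\pm\beta$ vanish. Hence $P(\cdot,0)$ vanishes to order two on this wall, and to order one on its image in $\g_0/\fW_o$. So $P$ has an irreducible factor $P_1$ of multiplicity one that vanishes there, and $P_1$ divides the factor of the given length. The leading coefficient of $P_1$ in $\zeta$ is constant, so $P_1$ has positive degree in~$\zeta$. It is not a multiple of $\zeta$, since $P(\cdot,0)\neq0$. For generic $\kappa$, any root of $P_1(\kappa,\cdot)$ is thus a nonzero simple root of $P(\kappa,\cdot)$.

In type $A_{2l}^{(2)}$, the characteristic polynomial of $\kappa+I+\zeta E_o$ is $X\prod_{i=1}^l(X^2-\kappa_i^2)$ minus a nonzero multiple of~$\zeta$. Choose $\kappa$ so that the first term is $X^{2l+1}-X$. This polynomial has $2l$ distinct nonzero critical values, and each gives a simple zero of~$P$.
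\end{prf}

\begin{prfn}{Theorem~\ref{thm2}}
The value of $\mathcal V_n^{(c)}(\tB^{\,c'})$ at $\bt={\bf 0}$ is a polynomial in~$\kappa$. We assume that it vanishes identically for all $n\geq1$, and deduce that the pair is bosonic. Put $s=kc$.

For a Cartan subalgebra $\fc$ with orthonormal basis $\varepsilon_i$, let $\omega_\fc=\frac1{2k}\sum_i\varepsilon_{i(-1)}\varepsilon_{i(-1)}\one$. Denote by $a^\fc$ the orthogonal projection of $a\in\g$ to~$\fc$. The commutation relations give
\beq\label{omc}
a_{(2)}\omega_\fc=0,\qquad a_{(1)}\omega_\fc=a^\fc+\frac1{2k}\sum_i(\ad\varepsilon_i)^2a .
\eeq
In particular, the field of $\omega-\omega_\fa$ commutes with all $\Lambda_j$.

{\it Step 1: passing to $\hbar=0$.} Take $g=e^Se^U$ as in~\eqref{gSU}, and put $F_j=\p_j\log\tB({\bf 0})$. Apply $\langle m|$ to the constraint of Theorem~\ref{thmvec} for $w=\omega$ and $n\geq1$. Using~\eqref{LA}, we get
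\[
F_{1+nH}=H\bigl\langle(\omega-\omega_\fa)_ne^U\bigr\rangle+\frac1{2k}\sum_{i+j=nH}(\Omega_{ij}+F_iF_j),
\]
where $\Omega_{ij}$ is taken at $\bt={\bf 0}$. Our assumption says that $F_{1+nH}=\frac c2\sum(\Omega_{ij}+c'F_iF_j)$. Therefore
\beq\label{diff}
H\bigl\langle(\omega-\omega_\fa)_ne^U\bigr\rangle+\frac{1-s}{2k}\sum_{i+j=nH}\Omega_{ij}+\frac{1-sc'}{2k}\sum_{i+j=nH}F_iF_j=0 .
\eeq
Since $\tB=\exp(-k\sum\eta_jt_j)\,\langle e^\xi e^U\rangle$, we have
\[
F_j=-k\eta_j+\langle\Lambda_je^U\rangle,\qquad \Omega_{ij}=\langle\Lambda_i\Lambda_je^U\rangle-\langle\Lambda_ie^U\rangle\langle\Lambda_je^U\rangle .
\]
By Lemma~\ref{lemU}, the first two terms of~\eqref{diff} are the values at $\hbar=1$ of homogeneous polynomials in $(\kappa,\hbar)$ of degree~$nH$. The part of~\eqref{diff} of degree $nH+2$ in $\kappa$ is $\frac k2(1-sc')\sum\eta_i\eta_j|_{\hbar=0}$.

From now on $U$ and $\eta$ are taken at $\hbar=0$, so that $e^{\ad U}y=zE+\eta$. Suppose $sc'\neq1$. Then $(\eta|\eta)=0$, and comparing $(y|y)$ with $(zE+\eta|zE+\eta)$ gives $(E|\eta)=(\kappa|\kappa)/(2z)$. But $zE+\eta\in\fa\otimes\KK$ has the same invariants as $y$, so its coordinates are integral over $\CC[z]$. This is a contradiction when $(\kappa|\kappa)\neq0$.

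So $sc'=1$. Then~\eqref{diff} is homogeneous, and it remains true at $\hbar=0$. Summing over $n$, we find that
\[
\Phi:=\bigl\langle Y(\omega-s\omega_\fa,\lambda)e^U\bigr\rangle+\frac{s-1}{2k}\sum_i\bigl\langle\varepsilon_i(\lambda)e^U\bigr\rangle^2
\]
is a constant multiple of $\lambda^{-2}$. Here $\varepsilon_i$ is an orthonormal basis of~$\fa$.

{\it Step 2: $\Phi$ as a rational function.} Let $\gamma=e^{-\ad U}$, and define $b\in\g\otimes\KK$ by $\ad b=(\p_\lambda\gamma)\gamma^{-1}$. Then $\fc=\gamma\fa$ is the centralizer of~$y$. By~\eqref{conj},
\[
\langle Y(u,\lambda)e^U\rangle=\langle Y(e^{-U^\sharp}u,\lambda)\rangle .
\]
The operator $e^{-U^\sharp}$ is the action of the Taylor series $\gamma(\lambda+t)=\exp(t\ad b+O(t^2))\,\gamma(\lambda)$, where $at^n$ acts on $V$ by~$a_{(n)}$.

Put $\varphi(u)=\langle u_0\rangle$, so that $\langle Y(u,\lambda)\rangle=\varphi(u)\lambda^{-\Delta}$ on $V_\Delta$. By~\eqref{weight}, $\varphi(a)=(\varrho|a)$ on $V_1$, where $\varrho=-k\rho^\vee/H$. We get $\langle\varepsilon_i(\lambda)e^U\rangle=(\lambda^{-1}\varrho+kb\,|\,\gamma\varepsilon_i)$. Using~\eqref{omc} for the first term of $\Phi$, we obtain
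\beq\label{Phi}
\Phi=\frac1{\lambda^2}\Bigl(\varphi(\omega-s\omega_\fc)+\frac{s-1}{2k}(\varrho^\fc|\varrho^\fc)\Bigr)+\frac1\lambda(\varrho|Cb)+\frac k2(b|Cb).
\eeq
Here $C$ is the symmetric operator that vanishes on $\fc$ and acts by $1-s(\beta|\beta)/(2k)$ on the root space of each root $\beta$ of~$\fc$. The terms containing $b^\fc$ have cancelled. Modulo $\fc$, the element $b$ is determined by the condition
\beq\label{bcond}
\p_\lambda y-[b,y]\in\fc .
\eeq
So the right-hand side of~\eqref{Phi} is a rational function of~$z$. It can be computed near any point with any solution $b$ of~\eqref{bcond}.

{\it Step 3: double poles.} Take $\kappa$ and $z_0$ as in Lemma~\ref{lembranch}, and put $\lambda_0=z_0^H$. The zero of $\Disc$ is simple, so exactly one pair of roots $\pm\beta$ vanishes on the semisimple part of $y(z_0)$. Let $(e,h_\beta,f)$ be the corresponding $\mathfrak{sl}_2$-triple. On regular elements, the map given by the invariants is a submersion whose fibres are the adjoint orbits~\cite{Ko}. Hence near $\lambda_0$
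\[
y=\gamma_1(y_0+e+\delta f).
\]
Here $\gamma_1$ is a holomorphic function with values in the adjoint group, $y_0$ is holomorphic with values in $\ker\beta$, and $\delta$ is holomorphic with a simple zero at~$\lambda_0$. We have $\fc=\gamma_1(\ker\beta\oplus\CC(e+\delta f))$. The square length of $e+\delta f$ has a simple zero. So $\omega_\fc$, the projection to $\fc$, and $C$ have at most simple poles. Equation~\eqref{bcond} is solved by
\[
b=b_1-\frac{\p_\lambda\delta}{4\delta}\,\gamma_1h_\beta,\qquad \ad b_1=(\p_\lambda\gamma_1)\gamma_1^{-1},
\]
and $\gamma_1h_\beta$ is an eigenvector of $C$ with eigenvalue $1-s(\beta|\beta)/(2k)$. Since $(h_\beta|h_\beta)=4/(\beta|\beta)$, formula~\eqref{Phi} gives
\[
\Phi=\frac1{16}\Bigl(\frac{2k}{(\beta|\beta)}-s\Bigr)\frac1{(\lambda-\lambda_0)^2}+O\Bigl(\frac1{\lambda-\lambda_0}\Bigr).
\]
But $\Phi$ has no pole at $\lambda_0$. So $s=2k/(\beta|\beta)$ for every root length. Thus $\g$ is simply-laced, $s=k$, and $C=0$.

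{\it Step 4: the level.} Now the bracket in~\eqref{Phi} does not depend on~$z$. Take $\kappa$ regular, so that $\fc=\fh$ at $z=0$ and $\fc=\fa$ at $z=\infty$. By~\eqref{wick},
\[
\varphi(\omega_\fa)=\mathcal E_\fa,\qquad \varphi(\omega_\fh)=\mathcal E_\fh+\frac{(\varrho|\varrho)}{2k},\qquad \mathcal E_\fc:=\frac14\sum\theta(1-\theta),
\]
where the sum is over the eigenvalues $e^{2\pi\sqrt{-1}\,\theta}$ of $\sigma$ on~$\fc$. Also $\varrho^\fa=0$ and $\varrho^\fh=\varrho$. Equating the two values of the bracket gives
\[
(\rho^\vee|\rho^\vee)=2H^2(\mathcal E_\fa-\mathcal E_\fh).
\]
The right-hand side does not depend on the vertex. The same identity holds for the bosonic vertex~$0$, where $\omega_\fa=\omega=\omega_\fh$. So the covectors $\rho^\vee_m$ and $\rho^\vee_0$ of the two vertices have the same length.

In type $A_{2l}^{(2)}$, there are standard orthogonal coordinates in which $\rho_m^\vee$ is $(-1,\dots,-m,\ l-m-\frac12,\dots,\frac12)$. The difference of the square lengths is then a nonzero multiple of $m\bigl(2m+1-4l(l-m)\bigr)$. The second factor is odd, so $m=0$.

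In the other types, all the $\bar\alpha_i$ belong to the root system $R$ with base $\bar\alpha_1,\dots,\bar\alpha_\ell$. Move $\rho_0^\vee$ by the Weyl group of $R$ to a vector $\rho'$ with $(\bar\alpha_i|\rho')\geq1$ for all $i\neq m$. Then $\rho'-\rho_m^\vee$ is dominant for~$\fl$, so equality of lengths forces $\rho'=\rho_m^\vee$. Thus the $\bar\alpha_i$ with $i\neq m$ have height one for $\rho'$, and form a base of~$R$. Their coroots span a sublattice of index $a_m^\vee$ in the coroot lattice of $R$, so $a_m^\vee=1$.

In both cases $k=1$, and the pair is bosonic.
\end{prfn}

For the vertex $0$, the non-bosonic types are $B_N^{(1)}$, $C_N^{(1)}$, $F_4^{(1)}$ and $G_2^{(1)}$. Here $\g$ is the fixed subalgebra of a diagram automorphism of the algebra $\tilde\g$ of type $D_{N+1}$, $A_{2N-1}$, $E_6$ or $D_4$, respectively. The two algebras have the same normalized form, the same $h$ and $\rho^\vee$, and a common element~$E$. So $\fL\subset\tilde\fL$, and we can choose the $\tilde\Lambda_j$ to include the~$\Lambda_j$. The next statement is the BGW analogue of the folding of the topological solution in~\cite{LRZ}.

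\begin{prp}\label{prpfold}
For these types and $m=0$, the series $\tB$ with exponent $\nu$ is obtained from the solution of~\eqref{Wgen} for $\tilde\g^{(1)}$ with $\rho_a=\chi_\nu(w_a)$ and $\tau({\bf 0})=1$ by setting the additional times equal to zero.
\end{prp}
\begin{prf}
A solution $g\in\cN$ of~\eqref{eqg} for $\g$ is also a solution for~$\tilde\g$. The highest weight vector of the basic module of $\tilde\g^{(1)}$ generates a $\hat\g$-module with the $0$-th fundamental weight as highest weight. So the two matrix coefficients $\langle e^\xi g\rangle$ agree when $\xi\in\fL$. Apply Theorems~\ref{thmg} and~\ref{thm1}.
\end{prf}

\section{Examples}\label{section6}

\begin{emp}\rm
Take type $A_{h-1}^{(1)}$, with $\Lambda_j=\Lambda_1^j$. The operator~\eqref{miura} corresponds to the scalar operator
\[
L=\p_x^h+\sum_{\alpha=1}^{h-1}\frac{d_\alpha}{(1-x)^{\alpha+1}}\,\p_x^{h-1-\alpha},
\]
whose indicial roots at $x=1$ are $s_i=h\nu_i+\frac{h-1}2$. Here $\nu_i=(\varepsilon_i|\nu)$, and the $\varepsilon_i$ are the weights of the vector representation. The coefficients of
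\[
w(y)=\sum_i\exp\Bigl(\sum_{n\geq1}\frac{y^n}{n}\,\varepsilon_{i(-n)}\Bigr)\one
\]
lie in $\cW$~\cite{BM}, and $\chi_\nu(w(y))=\sum_i(1+y)^{\nu_i}$. Let
\[
X(\bt;z,z')=e^{\sum_jt_j(z'^j-z^j)}\,e^{\sum_j(z^{-j}-z'^{-j})\p_j/j}.
\]
For $y=(p^h-1)\lambda$, Wick's formula gives
\[
Y(w(y),\lambda)=\frac{p^h-1}{h(p-1)}\,p^{\frac{1-h}2}\sum_{z^h=\lambda}X(\bt;z,pz).
\]
So~\eqref{Wcon} says that, as power series in $p-1$,
\[
[z^{-nh}]\,X(\tilde\bt;z,pz)\,\tB=\delta_{n,0}\,\frac{p^{s_1}+\dots+p^{s_h}}{1+p+\dots+p^{h-1}}\,\tB,\qquad n\geq0 .
\]
The operators of~\cite{YZ}, normalized as in Section~4 there, are obtained by applying $\frac1{\alpha+1}\p_p^{\alpha+1}|_{p=1}$ to the operator on the left. Hence the constants of their main theorem are
\[
\frac{(-1)^\alpha}{\alpha+1}\,\frac{d^{\alpha+1}}{dp^{\alpha+1}}\,\frac{p^{s_1}+\dots+p^{s_h}}{1+p+\dots+p^{h-1}}\bigg|_{p=1},\qquad\alpha=1,\dots,h-1
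\]
(compare~\cite{BHY}). For $\alpha=1$ this equals $d_1/h$.
\end{emp}

\begin{emp}\rm
In type $D_N^{(1)}$, let $w(y)$ be given by the same formula, summed over the $2N$ weights $\pm\varepsilon_i$. Its coefficients and the Pfaffian $\varepsilon_{1(-1)}\cdots\varepsilon_{N(-1)}\one$ lie in $\cW$~\cite{BM}. The eigenvalues of their zero modes on $\tB$ are
\[
\sum_{i=1}^N\bigl((1+y)^{\nu_i}+(1+y)^{-\nu_i}\bigr)\qquad\text{and}\qquad\nu_1\cdots\nu_N .
\]
\end{emp}

\begin{emp}\rm
Type $A_2^{(2)}$ with $m=0$ gives the Sawada--Kotera hierarchy, with $H=6$ and times $t_1,t_5,t_7,t_{11},\dots$. We have
\[
\widetilde W_0[\omega]=\frac16\sum_jj\,\tilde t_j\p_j+\frac5{72},\qquad \chi_\nu(\omega)=\frac{(\nu|\nu)}2+\frac1{16},
\]
so $\p_1\tB({\bf 0})=\frac1{24}-3(\nu|\nu)$. The Virasoro constraints have leading terms $\p_1,\p_7,\dots$. The cubic generator has modes $n=\frac12,\frac32,\dots$, with leading terms $\p_5,\p_{11},\dots$.
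\end{emp}

\begin{emp}\rm
Let $\g$ be simply-laced, $r=1$ and $m=0$. For $\beta$ in the root lattice, the extremal vector of $M$ with finite weight $\beta$ is killed by the positive modes of $\fh$, and the zero modes act on it through $\nu=\beta-\rho^\vee/h$. Its image in $\CC[\bt]$, evaluated at $\tilde\bt$, therefore solves~\eqref{Wcon}. By Theorem~\ref{thm1}\,(iii), for this exponent $\tB$ is a homogeneous polynomial in $\tilde\bt$ of degree $\frac h2(\beta|\beta)-(\beta|\rho^\vee)$. For KdV these degrees are the triangular numbers.
\end{emp}

\end{document}
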